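# A short proof that tough (P₄ ∪ P₁)-free graphs are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shan proved that every 23-tough $(P_4\cup P_1)$-free graph on at least three vertices is Hamiltonian. We give a short proof from first principles that needs only toughness 1. It shows more generally that, in any 1-tough graph, a vertex whose non-neighbours induce a $P_4$-free graph lies on every longest cycle.

## 1. Introduction

Graphs are finite and simple, and $c(G)$ is the number of components of $G$. A graph $G$ is *$t$-tough* if $|S|\ge t\,c(G-S)$ for every $S\subseteq V(G)$ with $c(G-S)\ge 2$. It is *$F$-free* if it has no induced subgraph isomorphic to $F$. The graph $P_4\cup P_1$ is a four-vertex path together with an isolated vertex.

**Previous results.** Chvátal [2] conjectured that, for some constant $t$, every $t$-tough graph on at least three vertices is Hamiltonian. Jung [4] proved this for $P_4$-free graphs with $t=1$. Nikoghosyan [6] conjectured that $t=1$ also suffices for $(P_4\cup P_1)$-free graphs. For that class the following is known.

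- Shan [9] proved that $t=23$ suffices. The proof uses theorems of Jung, König, Dirac, and Häggkvist and Thomassen. It develops generalized star-matchings and matched path-covers, and needs a long case analysis.
- Lu, Wu and Zhou [5] obtained $t=7$, building on Shan's lemmas.
- Chen has very recently obtained $t=1$, as reported in the introduction of [1], where that work is reference 7. I know Chen's work only through this report and so cannot compare the two proofs. I claim no priority for the constant 1.

**What is new.** The contribution of this note is a short proof that invokes no earlier theorem. It uses no matchings, path-cover theory or degree estimates. It also gives the following local statement, in which $G$ itself need not be $(P_4\cup P_1)$-free.

**Theorem 1.** *Let $G$ be a 1-tough graph on at least three vertices, and let $v$ be a vertex whose non-neighbours induce a $P_4$-free graph. Then every longest cycle of $G$ contains $v$.*

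**Corollary 2.** *Every 1-tough $(P_4\cup P_1)$-free graph on at least three vertices is Hamiltonian. In particular, so is every 23-tough one.*

*Proof.* Such a graph is 2-connected, so it has a cycle. Every vertex satisfies the hypothesis of Theorem 1, so a longest cycle contains every vertex. ∎

**The idea.** Let $H$ be a component outside a longest cycle. Deleting the $k$ neighbours of $H$ cuts the cycle into $k$ arcs. If two arcs lie in the same component of what remains, we find one more vertex whose deletion cuts an arc in two, and we repeat. At the end the arcs lie in different components, and there are as many arcs as deleted vertices. Counting $H$, this is one component too many.

The reroutings in Step 1 below are the classical ones, as in Chvátal and Erdős [3]. The join structure of connected $P_4$-free graphs, reproved in Step 2, is due to Seinsche [8]. The edge exchanges in Step 3 are in the spirit of Pósa's rotations [7] and Woodall's hopping lemma [10].

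## 2. Proof of Theorem 1

Suppose that a longest cycle $C$ misses $v$, and fix an orientation of $C$. Let $H$ be the component of $G-V(C)$ containing $v$, and let $N$ be the set of vertices of $C$ with a neighbour in $H$. Put
$$k=|N|,\qquad Y=V(G)\setminus (V(H)\cup N).$$
No edge joins $H$ to $Y$, so $G[Y]$ is $P_4$-free. Since $G$ is 2-connected, $k\ge2$.

For distinct $x,y\in N$, let $xHy$ be an $x$–$y$ path whose interior is nonempty and lies in $H$. No two vertices $x,y\in N$ are consecutive on $C$, since replacing the edge $xy$ by $xHy$ would lengthen $C$.

Let $X\subseteq Y$. The *arcs* of $X$ are the maximal subpaths of $C$ whose vertices all lie in $X$. The orientation gives each arc a first and a last vertex, which may coincide; these are its *ends*. An *$X$-cover* is a subgraph of $G[V(C)\cup V(H)]$ that has more vertices than $C$ and contains every arc of $X$ as a subgraph. Call $X$ *flexible* if both of the following hold.

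- **(a)** For every arc $Q$ of $X$, some $X$-cover is the disjoint union of $Q$ and a cycle.
- **(b)** For any two distinct arcs of $X$, some $X$-cover is a path joining their first vertices, and some $X$-cover is a path joining their last vertices.

The cycle in (a) necessarily contains all arcs of $X$ other than $Q$. The definition is unchanged if the orientation of $C$ is reversed.

### Step 1. The set $Y$ is flexible and has $k$ arcs.

The arcs of $Y$ are the $k$ components of $C-N$. Let $Q$ be one of them, preceded on $C$ by $x\in N$ and followed by $y\in N$. Then $C-V(Q)$ and $xHy$ together form a cycle, which gives (a).

Let $a,a'$ be the first vertices of two distinct arcs, and let $x,x'\in N$ be their predecessors on $C$. Delete the edges $xa$ and $x'a'$ from $C$ and add $xHx'$. The result is a path from $a$ to $a'$, and it is a $Y$-cover. Last vertices are handled symmetrically, so (b) holds. ∎

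In Steps 2 and 3, let $X\subseteq Y$ be a flexible set such that $G[X]$ is connected and $X$ has $m\ge2$ arcs $Q_1,\dots,Q_m$. Let $a_i$ and $b_i$ be the first and last vertices of $Q_i$.

### Step 2. Some interior vertex $u$ of an arc of $X$ is adjacent to all of $a_1,b_1,\dots,a_m,b_m$.

The vertices $a_1,\dots,a_m$ are pairwise nonadjacent, since otherwise a path from (b) would close up to a cycle longer than $C$. The same holds for $b_1,\dots,b_m$.

In particular, the connected graph $G[X]$ is not complete. Let $B$ be a minimal vertex cut of $G[X]$, and put $A=X\setminus B$. Both $A$ and $B$ are nonempty; call them the *sides*. We claim that every $z\in B$ is adjacent to all of $A$. By minimality, $z$ has a neighbour in every component of $G[A]$. If it also had a non-neighbour in one of them, that component would contain an edge $pq$ with $z$ adjacent to $p$ but not to $q$. For a neighbour $r$ of $z$ in another component, $rzpq$ would be an induced $P_4$ in $G[Y]$. This proves the claim.

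Hence all the $a_i$ lie on one side, and all the $b_i$ lie on one side. Suppose these sides differ. Then $Q_2$ has an edge $pq$ with $p$ on the side of $b_1$ and $q$ on the side of $a_1$, so $pa_1$ and $b_1q$ are edges. The cycle given by (a) for $Q_1$ contains $pq$. Replacing this edge by the path $p\,a_1Q_1b_1\,q$ gives a cycle longer than $C$, a contradiction.

So all ends of arcs lie on the same side. Any vertex $u$ on the other side is distinct from and adjacent to all of them. If $u$ were not on $C$, it would lie in no $X$-cover, and it would close the $a_1$–$a_2$ path from (b) to a cycle longer than $C$. Thus $u$ is an interior vertex of an arc. ∎

### Step 3. The set $X'=X\setminus\{u\}$ is flexible and has $m+1$ arcs.

Say $u$ lies on $Q_1$, with predecessor $u^-$ and successor $u^+$. The arcs of $X'$ are $Q_2,\dots,Q_m$ and the two pieces
$$L=a_1\dots u^-,\qquad R=u^+\dots b_1$$
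of $Q_1$. The vertex $u$ is adjacent to both ends of each of these $m+1$ arcs. Every $X$-cover is an $X'$-cover. Below we change only edges at $u$, and this preserves being an $X'$-cover.

*Proof of (a).* For each arc $Q$ of $X'$ we give a cycle $C_Q$, disjoint from $Q$, such that $Q\cup C_Q$ is an $X'$-cover.

- For $Q=Q_i$ with $i\ge2$, take the cycle given by (a) for $X$. It contains $Q_1$.
- For $Q=L$, take the $a_1$–$a_2$ path given by (b) for $X$. It contains $Q_1$, so it has the form $a_1\dots u^-\,u\,u^+\dots b_1\dots a_2$. Replace the edge $u^-u$ by $ua_2$. This leaves $L$ and the cycle $C_L=u\,u^+\dots b_1\dots a_2\,u$.
- For $Q=R$, symmetrically, take the $b_1$–$b_2$ path and replace $u^+u$ by $ub_2$. This leaves $R$ and the cycle $C_R=u\,u^-\dots a_1\dots b_2\,u$.

Note that $C_Q$ contains the edge $uu^+$ whenever $Q\ne R$, and the edge $uu^-$ whenever $Q\ne L$.

*Proof of (b).* The first vertices of the arcs of $X'$ are $a_1,\dots,a_m$ and $u^+$. For pairs among the $a_i$, the paths for $X$ still work. It remains to join $u^+$ to the first vertex of an arc $Q\ne R$. In $Q\cup C_Q$, replace the edge $uu^+$ by the edge from $u$ to the last vertex of $Q$. The result is a path that runs along $Q$, steps to $u$, and goes round $C_Q$ to end at $u^+$, as required. Last vertices are handled symmetrically, using the edge $uu^-$ and the arcs $Q\ne L$. ∎

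### Step 4. If $X\subseteq Y$ is flexible and has $m$ arcs, then $c(G[X\setminus T])\ge |T|+m$ for some $T\subseteq X$.

We use induction on $|X|$. If $m\le1$, take $T=\emptyset$. Now let $m\ge2$.

If $G[X]$ is disconnected, then each arc of $X$ lies in exactly one component. The vertex set of each component is flexible, because its arcs are among those of $X$ and the same covers work. Apply induction to each component, and let $T$ be the union of the resulting sets.

If $G[X]$ is connected, Steps 2 and 3 give a vertex $u\in X$ such that $X'=X\setminus\{u\}$ is flexible and has $m+1$ arcs. By induction, $c(G[X'\setminus T'])\ge|T'|+m+1$ for some $T'\subseteq X'$. Take $T=T'\cup\{u\}$. ∎

### Conclusion

By Steps 1 and 4, some $T\subseteq Y$ satisfies $c(G[Y\setminus T])\ge|T|+k$. Put $S=N\cup T$. The components of $G-S$ are $H$ and the components of $G[Y\setminus T]$, so
$$c(G-S)\ \ge\ 1+|T|+k\ =\ |S|+1.$$
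Since $|S|\ge k\ge2$, this contradicts 1-toughness. Theorem 1 is proved. ∎

## 3. The proof is an algorithm

**Corollary 3.** *Given a $(P_4\cup P_1)$-free graph $G$ on $n\ge3$ vertices, one can find in polynomial time either a Hamiltonian cycle or a set $S$ with $c(G-S)>\max\{1,|S|\}$.*

*Proof.* If $G$ is not 2-connected, a set $S$ of size at most one works. Otherwise start with any cycle $C$. If it misses a vertex $v$, run the proof above, storing the $O(n^2)$ covers required by (a) and (b). The cut $B$ in Step 2 can be found greedily, since we use only that no single vertex can be dropped from it. Each run applies Steps 2 and 3 at most $n$ times.

The proof uses the maximality of $C$ only by exhibiting a longer cycle. So a run ends with either the set $S$ or a longer cycle. In the second case we restart with that cycle, which happens at most $n$ times. ∎

## References

1. X. Chen, A. Fan and R. Liu, A proof of the Ota–Sanka conjecture on Hamilton cycles, arXiv:2612.05315 (2026).
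2. V. Chvátal, Tough graphs and Hamiltonian circuits, *Discrete Math.* 5 (1973), 215–228.
3. V. Chvátal and P. Erdős, A note on Hamiltonian circuits, *Discrete Math.* 2 (1972), 111–113.
4. H. A. Jung, On a class of posets and the corresponding comparability graphs, *J. Combin. Theory Ser. B* 24 (1978), 125–133.
5. Y. Lu, Q. Wu and Q. Zhou, Hamiltonian cycles in 7-tough $(P_4\cup P_1)$-free graphs, arXiv:2607.19862 (2026).
6. Zh. G. Nikoghosyan, Disconnected forbidden subgraphs, toughness and Hamilton cycles, *ISRN Combinatorics* (2013), Article 673971.
7. L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976), 359–364.
8. D. Seinsche, On a property of the class of $n$-colorable graphs, *J. Combin. Theory Ser. B* 16 (1974), 191–193.
9. S. Shan, Hamiltonian cycles in tough $(P_4\cup P_1)$-free graphs, *J. Graph Theory* 113 (2026), 703–721; arXiv:2504.08936.
10. D. R. Woodall, The binding number of a graph and its Anderson number, *J. Combin. Theory Ser. B* 15 (1973), 225–255.
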